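\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em}
\allowdisplaybreaks

\title{\bf Online Fair Division with Bounded Envy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the online allocation of $m$ indivisible goods with values in $[0,1]$ to $n$ agents against an adaptive adversary. Without information about the future, envy of order $\sqrt m$ is unavoidable. We show that one number per agent removes the dependence on $m$ altogether: given each agent's total value, a deterministic polynomial-time algorithm ends with envy $O(n\log n)$. If the totals are known only up to an additive error $\eta$, the optimal envy is $\Theta(1+\sqrt\eta)$ for every fixed $n$. Next, we consider frequency predictions, which reveal the multiset of each agent's values. For general $n$, Neoh and Teh (2026) obtained a $1/(n-1)$-approximation of envy-freeness up to $n-2$ goods from such predictions. We obtain \emph{exact} envy-freeness up to $k$ goods (EF$k$) with $k=O(\min\{n,\log m\}\log n)$, for arbitrary additive valuations. The algorithm reads only two numbers per agent from the predictions and tolerates noise, whereas total values alone cannot guarantee EF$k$ for any $k$ when $n\geq3$. All of our algorithms also work for chores.
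\end{abstract}

\section{Introduction}

A food bank has to pass on each donation before it knows what will be donated next \citep{AleksandrovEtAl2015}. \emph{Online fair division} models such situations. Indivisible goods appear one after another, the agents' values for a good are revealed when it appears, and the good must then be assigned permanently. Once all goods have been assigned, no agent should strongly prefer the bundle of another agent to her own.

There are two standard ways to make this requirement precise. One is to scale the values to $[0,1]$ and bound the \emph{envy}, the amount by which an agent values another bundle above her own. The other is \emph{envy-freeness up to $k$ goods (EF$k$)}, which asks that any envy disappear once $k$ suitable goods are taken out of the envied bundle. Offline, an EF1 allocation always exists, so the envy can be kept at most $1$ however many goods there are \citep{LiptonEtAl2004,Budish2011}. Online, an adversary who reacts to the algorithm's decisions can make it grow. With $m$ goods and $n$ agents, \citet{BenadeEtAl2024} achieved envy $\widetilde O(\sqrt{m/n})$ and showed that this is essentially optimal. For every fixed $k$, even a multiplicative approximation of EF$k$ is impossible \citep{NeohTeh2026Gaps}.

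It is therefore natural to give the algorithm a forecast. \citet{NeohPetersTeh2026} studied two kinds: each agent's \emph{total value}, and \emph{frequency predictions}, which list each agent's values but say nothing about the arrival order or about how the lists of different agents are matched. Both kinds give strong guarantees on the value of an agent's own bundle, but envy has proved more difficult. Totals yield EF1 for two agents and no positive approximation of EF1 for three. For frequency predictions, \citet{NeohTeh2026Frequency} proved that a positive approximation of EF1 is attainable exactly when $n\leq4$, and they obtained a $1/(n-1)$-approximation of EF$(n-2)$ for all $n\geq3$. The latter guarantee still permits envy linear in $m$. To our knowledge, for three or more agents neither kind of forecast was known to give envy $o(\sqrt m)$, or exact EF$k$ for any $k$ independent of $m$. This leaves a basic question: can predictions make envy independent of the number of goods, as it is offline?

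In this paper, we show that they can, for every number of agents. Total values suffice for bounded envy, and frequency predictions suffice for exact EF$k$.

\subsection{Our Results}

Throughout, valuations are additive, the adversary is adaptive, and our algorithms are deterministic and run in polynomial time. Section~\ref{sec:prelim} describes the model.

In Section~\ref{sec:totals}, we prove our main result (Theorem~\ref{thm:main}). Suppose that the values lie in $[0,1]$ and that each agent's total value is at most $W$ and is known up to an additive error $\eta$. Then an online algorithm guarantees envy
\[
O\left(\min\{n,\log(nW)\}\log n+\sqrt{\eta\log n/n}\right).
\]
With exact totals, the envy is thus $O(n\log n)$ for any number of goods. The case $\eta=m$, in which the predictions carry no information, gives back the rate of \citet{BenadeEtAl2024}. If the agents' normalized valuations differ from one another and the totals are large enough, the allocation is exactly envy-free (Corollary~\ref{cor:exact}).

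The proof combines two mechanisms. The first is a fractional rule that slightly favors agents who value the current good more. It gives each agent a margin over every other agent that is proportional to a divergence between their valuations. This margin vanishes for similar agents, so it cannot absorb the $\sqrt m$ error of independent rounding. The second mechanism repays each rounding error gradually over the value that is still to come. The main step of the analysis shows that the error left over after this repayment is controlled by the \emph{same} divergence that produces the margin.

In Section~\ref{sec:frequency}, we show that frequency predictions give exact EF$k$ with $k=O(\min\{n,\log m\}\log n)$ (Theorem~\ref{thm:efk}). Compared with the guarantee of \citet{NeohTeh2026Frequency}, the approximation factor rises from $1/(n-1)$ to $1$, while $k$ grows by at most a factor of $O(\log n)$. When $m$ is polynomial in $n$, we need only $k=O(\log^2n)$. In contrast, they showed that algorithms based on a fixed picking sequence give no positive approximation of EF$k$ for any $k\leq n-3$, even with $nk+1$ goods.

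Next, in Section~\ref{sec:lower}, we show that envy $\Omega(\sqrt{\eta/n})$ is unavoidable for $\eta\geq n$ (Theorem~\ref{thm:lower}). Hence, for every fixed $n$, the optimal envy is $\Theta(1+\sqrt\eta)$: it is governed by the uncertainty about the totals, and not by the number of goods. We also show that totals alone do not give EF$k$ for any $k$ when $n\geq3$ (Proposition~\ref{prop:separation}).

Finally, in Section~\ref{sec:noisy}, we extend the EF$k$ guarantee to frequency predictions with relative error $\varepsilon$, at the cost of adding $O(\sqrt{\varepsilon m\log n/n})$ to $k$ (Theorem~\ref{thm:noisy}). All of our upper bounds hold for chores as well. We have not optimized the constants, and we do not determine the optimal dependence on $n$ for exact predictions.

\subsection{Further Related Work}

\paragraph{Online fair division.}
Known totals were used by \citet{GkatzelisPsomasTan2021} to divide divisible goods between two agents, and by \citet{ZhouBaiWu2023} to approximate maximin shares. Given each agent's largest value and the number of goods, \citet{NeohTeh2026Gaps} combine approximate proportionality with envy $O(\sqrt{m\log n/n})$. Smaller envy is known against an \emph{oblivious} adversary, who cannot see the algorithm's random choices. In that model, \citet{HalpernEtAl2025} obtain envy $O(\sqrt{\log m})$ with high probability, and \citet{CohenTehWooldridge2026} obtain a $(1-\varepsilon)$-approximation of EF$k$ with probability $1-\delta$ for $k=O(\log(n/\delta)/\varepsilon)$. Other work allows goods to be reassigned \citep{HeEtAl2019} or held in a buffer \citep{AmanatidisEtAl2026}. Our guarantees hold for every input sequence, and all decisions are immediate and final.

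\paragraph{Offline fair division.}
The idea of obtaining an envy margin from a scoring rule is not ours. For randomly drawn valuations, \citet{GargNarayanShen2025} allocate according to clipped logarithms of the normalized values, relate the resulting margin to the Kullback--Leibler divergence, and round independently. \citet{MaTaoWang2026} note that a common proper scoring rule gives an envy-free fractional allocation. Our fractional rule is a compressed logarithmic score that can be computed online. To pass from additive envy to EF$k$, we spread each agent's most valuable goods over all bundles, as \citet{ManurangsiSuksompong2022} do for groups of agents; \citet{NeohTeh2026Frequency} also cap values at a predicted order statistic.

\paragraph{Self-correcting control and derandomization.}
Spreading a deviation over the remaining horizon is a familiar device in revenue management and online selection \citep{Jasin2014,ArlottoGurvich2019}. In our setting every agent has her own horizon, measured in her own values, and the difficulty is that a correction made for one agent is visible to all others. We derandomize with exponential potentials \citep{Spencer1977,Raghavan1988}, which \citet{BenadeEtAl2024} applied to envy. Our lower bounds use a variant of their adversary.

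\section{Preliminaries}\label{sec:prelim}

There are $n\geq2$ agents, and the goods $G=\{g_1,\ldots,g_m\}$ arrive in this order. Agent $i$ has a nonnegative additive valuation $v_i$. When a good $g$ arrives, the algorithm sees $v_1(g),\ldots,v_n(g)$ and must add $g$ to one of the bundles $A_1,\ldots,A_n$. The adversary may choose the values of each good after seeing all earlier decisions, provided that the final instance agrees with the predictions.

\paragraph{Predictions.}
With \emph{total-value predictions with error $\eta\geq0$}, all values lie in $[0,1]$, and the algorithm is given $\eta$ and numbers $W_1,\ldots,W_n$ such that
\[
W_i-\eta\leq v_i(G)\leq W_i\qquad\text{for every agent }i.
\]
It need not know $m$. Equivalently, each agent's values are measured in units of a known upper bound on her value for a single good. With \emph{frequency predictions}, the values are arbitrary nonnegative numbers, and the algorithm is given the sorted list $a_{i1}\geq\cdots\geq a_{im}$ of each agent's values.

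\subsection{Fairness Notions}

We treat goods and chores together, and speak of goods unless the distinction matters. For chores, $v_i$ is a cost. Let $\chi=1$ for goods and $\chi=-1$ for chores. The \emph{envy} of agent $i$ toward agent $j$ is
\[
e_{ij}=\chi\,(v_i(A_j)-v_i(A_i)),
\]
and the envy of an allocation is $\max_{i,j}e_{ij}$. An allocation of goods is \emph{EF$k$} if for all $i,j$ there is a set $X\subseteq A_j$ with $|X|\leq k$ and $v_i(A_i)\geq v_i(A_j\setminus X)$. An allocation of chores is EF$k$ if for all $i,j$ there is a set $X\subseteq A_i$ with $|X|\leq k$ and $v_i(A_i\setminus X)\leq v_i(A_j)$.

\subsection{Triangular Discrimination}

For $x,y\geq0$, let
\[
\theta(x,y)=\frac{x-y}{x+y}\qquad\text{and}\qquad\Delta(x,y)=\frac{(x-y)^2}{x+y},
\]
where both are $0$ if $x=y=0$. Note that $|\theta(x,y)|\leq1$ and $0\leq\Delta(x,y)\leq x+y$. The sum of $\Delta$ over the coordinates of two vectors is known as their \emph{triangular discrimination} \citep{Topsoe2000}. We need two identities.

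\begin{lemma}\label{lem:identities}
Let $x,y,X,Y\geq0$, and write $s=x+y$ and $S=X+Y$, where $S>0$.
\begin{enumerate}
\item $x-\Delta(x,y)=y\,(1+2\theta(x,y))$.
\item $\Delta(x,y)+\Delta(X,Y)-\Delta(x+X,y+Y)=\frac{sS}{s+S}\,(\theta(x,y)-\theta(X,Y))^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides of (i) equal $y(3x-y)/s$ if $s>0$, and $0$ otherwise. For (ii), let $\theta=\theta(x,y)$ and $\theta'=\theta(X,Y)$. The left-hand side is $s\theta^2+S\theta'^2-(s\theta+S\theta')^2/(s+S)$, which expands to the right-hand side.
\end{proof}

\section{Bounded Envy from Total Values}\label{sec:totals}

In this section, we prove our main result. We first construct the fractional rule, then describe how the algorithm rounds it, and finally derive the guarantees. Let $W$ be any number with $W\geq\max\{1,W_1,\ldots,W_n\}$.

\begin{theorem}\label{thm:main}
There exists a deterministic polynomial-time online algorithm for goods, and one for chores, that, given total-value predictions with error $\eta$, returns an allocation with envy at most
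\[
B(n,W,\eta)=O\left(\min\{n,\log(nW)\}\log n+\sqrt{\eta\log n/n}\right).
\]
The bound $B(n,W,\eta)$ can be computed from $n$, $W$, and $\eta$.
\end{theorem}

\subsection{Scores}

Given numbers $u_1,\ldots,u_n\geq0$, we define \emph{scores} $\sigma_1,\ldots,\sigma_n$ as follows. Sort the numbers in nondecreasing order and give the first one score $0$. Whenever a number $x$ is followed by a number $y$, increase the score by $2\theta(y,x)$. Equal numbers receive equal scores. The score behaves like a logarithm across small gaps, but no gap contributes more than $2$.

\begin{lemma}\label{lem:scores}
The scores lie in $[0,2n]$. If all $u_i$ are positive, the scores are also at most $\ln(\max_iu_i/\min_iu_i)$. Moreover, for all $i$ and $j$,
\[
u_i(\sigma_i-\sigma_j)\geq u_i-u_j+\tfrac12\Delta(u_i,u_j).
\]
\end{lemma}

\begin{proof}
A gap $[x,y]$ with $x<y$ and midpoint $z$ contributes $(y-x)/z$. This is at most $2$. If $x>0$, it is also at most $\int_x^ydt/t$, by the convexity of $1/t$. The first two claims follow.

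The last claim is trivial if $u_i=u_j$. Otherwise, let $I$ be the interval between $u_i$ and $u_j$, which is a union of gaps. Whichever of the two numbers is larger, summing over these gaps gives
\[
u_i(\sigma_i-\sigma_j)-(u_i-u_j)=\sum_{[x,y]\subseteq I}(y-x)\frac{|z-u_i|}{z}
\geq\frac1{u_i+u_j}\int_I|t-u_i|\,dt=\tfrac12\Delta(u_i,u_j).
\]
Here we used that $z\leq u_i+u_j$ and that $|t-u_i|$ is linear on $I$.
\end{proof}

To see how this helps, suppose that the goods were divisible and that agent $i$ received a fraction $c\sigma_i$ of each good plus an amount common to all agents. If the agents have equal totals, then the terms $u_i-u_j$ cancel when we sum over the goods. Agent $i$ then prefers her bundle to that of agent $j$ by at least $c/2$ times the triangular discrimination between their valuations.

\subsection{The Algorithm}

\paragraph{Parameters.}
The algorithm takes an integer $\Lambda\geq1$ that bounds every score it will encounter. By Lemma~\ref{lem:scores}, $\Lambda=2n$ is always valid. Let
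\[
\ell=\lceil\ln(4n^2)\rceil,\qquad
c=\frac1{\big\lceil\max\{4n\Lambda,\sqrt{n\eta/\ell}\}\big\rceil},\qquad
L=\frac{1024\,\ell}{c^2n}.
\]
Then $c\leq1/(4n\Lambda)$ and $L\geq\max\{1,\eta\}$, and we have
\begin{equation}\label{eq:parameters}
cL=O\big(\Lambda\log n+\sqrt{\eta\log n/n}\big)\qquad\text{and}\qquad L=O(n\Lambda^2\log n+\eta).
\end{equation}
We rescale agent $i$'s valuation to $u_i=\mu_iv_i$, where $\mu_i=1/(W_i+L)$. Let $R_i$ be $1$ minus her value under $u_i$ for the goods that have arrived. Since $v_i(g)\leq1$ and $v_i(G)\leq W_i$, at all times
\begin{equation}\label{eq:padding}
u_i(g)\leq\mu_i\qquad\text{and}\qquad L\mu_i\leq R_i\leq1.
\end{equation}
Thus $R_i$ is the value still to come, padded by $L$ units that never arrive.

For use in Section~\ref{sec:frequency}, we allow each arriving good to be \emph{flagged} for any set of agents, in an arbitrary way. Let $S_i$ be the set of goods flagged for agent $i$ so far. The algorithm will spread each $S_i$ over all bundles.

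\paragraph{Biases.}
The algorithm maintains a \emph{bias} $b_j$ for each agent $j$, initially $0$. When a good $g$ arrives, it computes the scores of $u_1(g),\ldots,u_n(g)$ and the numbers
\begin{equation}\label{eq:p}
p_j=\frac1n+\chi\big(c(\sigma_j-\bar\sigma)+b_j-\bar b\big),
\end{equation}
where bars denote averages over the agents. If $g$ is given to agent $J$, the state of every agent $j$ becomes
\begin{equation}\label{eq:update}
R_j'=R_j-u_j(g),\qquad b_j'=b_j-\chi\,(\one[J=j]-p_j)\,\frac{u_j(g)}{R_j'}.
\end{equation}
Think of $p_j$ as the fraction of $g$ that agent $j$ was supposed to receive. Her bias changes by exactly the amount that, applied to all of her remaining value, would undo her rounding error.

\paragraph{Choosing the recipient.}
Let $D_{ij}$ be the sum of $\Delta(u_i(g),u_j(g))$ over the goods that have arrived. For distinct agents $i$ and $j$, with $e_{ij}$ denoting the current envy, define
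\begin{equation}\label{eq:Z}
Z_{ij}=\mu_ie_{ij}+R_i(b_j-b_i)-c(R_i-R_j)-\Big(\frac c4+b_j\Big)\Delta(R_i,R_j)+\frac c{16}D_{ij}.
\end{equation}
This is a forecast of the final envy. The second summand is the effect of the current biases on the goods to come, and the next two account for the effect of the scores. The coefficient $b_j$ in the fourth summand limits the influence of agent $j$'s bias when $R_j$ is much smaller than $R_i$. The last summand sets aside part of the margin for Corollary~\ref{cor:exact}.

With $\lambda_{ij}=cn/(256(\mu_i+\mu_j))$, we define the potential
\begin{align*}
\Phi={}&\sum_{i\neq j}\exp(\lambda_{ij}Z_{ij})
+\sum_j\sum_{\pm}\exp\Big(\pm\frac{16\ell\,b_j}c-\frac{\ell L\mu_j}{R_j}\Big)\\
&+\sum_{i,j}\Big(2^{|A_j\cap S_i|}e^{-3|S_i|/(2n)}+2^{-|A_j\cap S_i|}e^{|S_i|/(4n)}\Big).
\end{align*}
We call the terms of these three sums the \emph{envy terms}, \emph{bias terms}, and \emph{counting terms}. The algorithm gives each good to an agent $J$ for whom the resulting value of $\Phi$ is smallest.

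\begin{lemma}\label{lem:step}
Whenever $\Phi\leq4n^2$, we have $|b_j|\leq c/8$ for every agent $j$. Moreover, for any next good that is consistent with the predictions, $p$ is then a probability distribution, and drawing $J$ from $p$ does not increase any term of $\Phi$ in expectation.
\end{lemma}

We give the proof in Appendix~\ref{app:step}. Its core is that the change in $Z_{ij}$ has the form $d+\chi h\,(\one[J=j]-p_j)$, where $d$ and $h$ do not depend on $J$ and, for some $V\geq0$,
\[
d\leq-\frac c{16}\,V\qquad\text{and}\qquad h^2\leq9(\mu_i+\mu_j)\,V.
\]
In other words, every unit of variance comes with a proportional negative drift. This is why no error accumulates over time.

\subsection{Guarantees of the Algorithm}

Let $\delta_{ij}=\sum_{g\in G}|v_i(g)/v_i(G)-v_j(g)/v_j(G)|$ be the distance between two normalized valuations, and let $\delta_{ij}=0$ if either total is zero.

\begin{proposition}\label{prop:guarantee}
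If all scores are at most $\Lambda$, the final allocation satisfies the following for all agents $i$ and $j$.
\begin{enumerate}
\item $e_{ij}\leq4cL-\frac c{64}\,\delta_{ij}^2\,v_i(G)$.
\item $\frac{|S_i|}{3n}-2\ell\leq|A_j\cap S_i|\leq\frac{3|S_i|}n+2\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
Initially, $R_i=1$ and $Z_{ij}=0$, so each of the $3n^2+n$ terms of $\Phi$ is at most $1$. By Lemma~\ref{lem:step} and induction, some recipient of each good does not increase $\Phi$. Hence $\Phi\leq4n^2\leq e^\ell$ at the end. Part~(ii) follows by taking logarithms of the counting terms, since $1/2<\ln2<3/4$.

Part~(i) is trivial for $i=j$, so let $i\neq j$. The envy term and \eqref{eq:padding} give
\[
Z_{ij}\leq\frac\ell{\lambda_{ij}}=\frac{cL}4(\mu_i+\mu_j)\leq\frac c4(R_i+R_j).
\]
We substitute this into \eqref{eq:Z}, and use $|b_i|,|b_j|\leq c/8$ and $\Delta(R_i,R_j)\leq R_i+R_j$, to obtain
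\begin{align}
\mu_ie_{ij}&\leq\frac c4(R_i+R_j)+\frac c4R_i+c(R_i-R_j)+\frac{3c}8(R_i+R_j)-\frac c{16}D_{ij}\notag\\
&=\frac{15c}8R_i-\frac{3c}8R_j-\frac c{16}D_{ij}.\label{eq:final}
\end{align}
The coefficient of $R_j$ is negative, so the bound will be in agent $i$'s own units even if $\mu_j$ is much larger than $\mu_i$.

Next, we bound $\delta_{ij}$ when both totals are positive. Since $u_i(G)=1-R_i$, the vector $u_i$ has $\ell_1$-distance $R_i$ from $v_i/v_i(G)$, and likewise for $j$. By the Cauchy--Schwarz inequality, $\sum_g|u_i(g)-u_j(g)|\leq\sqrt{2D_{ij}}$. Thus $\delta_{ij}\leq\sqrt{2D_{ij}}+R_i+R_j$, and as $R_i+R_j\leq2$,
\[
\delta_{ij}^2\leq4D_{ij}+4(R_i+R_j).
\]
This also holds if a total is zero. Together with \eqref{eq:final}, it gives $\mu_ie_{ij}\leq2cR_i-c\delta_{ij}^2/64$. Part~(i) follows because $R_i/\mu_i=W_i+L-v_i(G)\leq L+\eta\leq2L$ and $1/\mu_i\geq v_i(G)$.
\end{proof}

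\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $\Lambda=2n$, Proposition~\ref{prop:guarantee} and \eqref{eq:parameters} give envy at most $4cL=O(n\log n+\sqrt{\eta\log n/n})$.

For the other bound, we run the algorithm on the values
\[
v_i'(g)=\max\Big\{v_i(g),\ \frac{\max_jv_j(g)}{nW}\Big\}\in[0,1].
\]
Each agent's total increases by at most $\sum_jv_j(G)/(nW)\leq1$. Hence the numbers $W_i+1$ are total-value predictions with error $\eta+1$, and the envy under $v$ exceeds that under $v'$ by at most $1$. If a good has value zero to everyone, all of its scores are zero. Otherwise, its modified values are positive and within a factor of $nW$ of one another, and the scaling factors $\mu_i$ are within a factor of $W+1$ of one another. By Lemma~\ref{lem:scores}, we may take $\Lambda=\lceil\ln(nW(W+1))\rceil$, which gives envy at most $4cL+1=O(\log(nW)\log n+\sqrt{\eta\log n/n})$.

We use the variant with the smaller bound, and let $B(n,W,\eta)$ be this bound. Both variants satisfy Proposition~\ref{prop:guarantee}(ii). The running time is analyzed in Appendix~\ref{app:time}.
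\end{proof}

Agents with different valuations often end with no envy at all. Envy-freeness for large instances is known when the values are drawn at random \citep{DickersonEtAl2014,BenadeEtAl2024,GargNarayanShen2025}. The following statement needs no distributional assumption.

\begin{corollary}\label{cor:exact}
There is an absolute constant $C$ such that, under the algorithm with $\Lambda=2n$, agent $i$ does not envy agent $j$ whenever $\delta_{ij}^2\,v_i(G)\geq C(n^3\log n+\eta)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:guarantee}(i), it suffices that $\delta_{ij}^2v_i(G)\geq256L$. By \eqref{eq:parameters}, $L=O(n^3\log n+\eta)$.
\end{proof}

\section{Exact EF\texorpdfstring{$k$}{k} from Frequency Predictions}\label{sec:frequency}

A bound on the envy does not by itself give EF$k$, since the envied bundle may consist of many goods that are far less valuable than the agent's best good. We therefore cap each agent's values at a threshold that few goods exceed but enough goods come close to. We flag these goods, so that every bundle contains enough of them to pay for the envy.

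\begin{lemma}\label{lem:cap}
Let $\eta\geq0$, $B=B(n,m,\eta)$, and $K=\lceil6n(B+\ell)\rceil$. Suppose that the algorithm knows $m$ and $\eta$, and that for each agent $i$ it knows numbers $\tau_i\geq0$ and $W_i\leq m$ with the following properties.
\begin{enumerate}
\item Agent $i$ values fewer than $K$ goods above $\tau_i$, and at least $K$ goods at $\tau_i/2$ or more.
\item $W_i-\eta\leq w_i(G)\leq W_i$, where $w_i(g)=\min\{1,v_i(g)/\tau_i\}$, and $w_i\equiv0$ if $\tau_i=0$.
\end{enumerate}
Then a deterministic polynomial-time online algorithm guarantees EF$k$ for $k=\lceil6K/n+2\ell\rceil=O(B)$, both for goods and for chores.
\end{lemma}

\begin{proof}
For agent $i$, flag every good that she values above $\tau_i$. Also flag the first $K$ goods that she values in $[\tau_i/2,\tau_i]$, or all of them if there are fewer. By (i), we have $K\leq|S_i|\leq2K$ at the end. Run the algorithm of Theorem~\ref{thm:main} on the valuations $w_i$ with $W=m$. The envy under these valuations is at most $B$, and Proposition~\ref{prop:guarantee}(ii) gives
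\[
2B\leq|A_j\cap S_i|\leq k\qquad\text{for all }i\text{ and }j.
\]
We show that agent $i$ has no envy once the goods of $S_i$ are removed from the relevant bundle. If $\tau_i=0$, she values all goods outside $S_i$ at zero, so this is immediate.

Let $\tau_i>0$. Each good in $S_i$ has value at least $1/2$ under $w_i$, so $w_i(A_j\cap S_i)\geq B$ for every $j$. Moreover, $v_i(g)\geq\tau_iw_i(g)$ for every good $g$, with equality if $g\notin S_i$. For goods, we obtain
\[
v_i(A_j\setminus S_i)=\tau_iw_i(A_j\setminus S_i)\leq\tau_i(w_i(A_j)-B)\leq\tau_iw_i(A_i)\leq v_i(A_i).
\]
For chores, the same chain holds with $A_i$ and $A_j$ exchanged.
\end{proof}

\begin{theorem}\label{thm:efk}
For any $n,m\geq2$, there exists a deterministic polynomial-time online algorithm that, given frequency predictions, returns an EF$k$ allocation with $k=O(\min\{n,\log m\}\log n)$. This holds for goods and for chores.
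\end{theorem}

\begin{proof}
If $m\leq n$, giving the goods to different agents is EF1. Otherwise, take $B$, $K$, and $k$ from Lemma~\ref{lem:cap} with $\eta=0$. Since $\log(nm)\leq2\log m$, the number $k$ is of the claimed order. If $m<K$, we hand out the goods cyclically, so that no bundle has more than $\lceil K/n\rceil\leq k$ goods. If $m\geq K$, the threshold $\tau_i=a_{iK}$ satisfies condition~(i) of the lemma, and $W_i=w_i(G)$ can be computed from the predictions.
\end{proof}

Apart from $m$, the algorithm uses only the threshold $a_{iK}$ and the capped total of each agent. The next section shows that neither a threshold nor a total suffices on its own when $n\geq3$.

\section{Impossibility Results}\label{sec:lower}

The results in this section concern goods. Our adversaries succeed against every sequence of decisions, so they apply to randomized algorithms as well. We start from a variant of the adversary of \citet{BenadeEtAl2024}, in which the values depend on how many more goods one agent holds than another. We include the short proof because we need an explicit bound.

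\begin{lemma}\label{lem:adversary}
Fix two agents and an integer $T\geq n$. An adversary can present at most $T$ goods with values in $[0,1]$, worthless to all other agents, such that one of the two agents has envy at least $\sqrt{T/n}/96$ with respect to these goods.
\end{lemma}

\begin{proof}
Call the agents $1$ and $2$, and count only the goods presented by this adversary. Let $H=\lceil\sqrt{T/n}\rceil\leq2\sqrt{T/n}$ and $d=|A_1|-|A_2|$. As long as $|d|<H$ and fewer than $T$ goods have arrived, present a good of value $\frac12+\frac d{4H}$ to agent~$1$ and $\frac12-\frac d{4H}$ to agent~$2$. These values lie in $[1/4,3/4]$.

Let $d_t$ be the value of $d$ after $t$ goods. From now on, $d$ denotes its final value, and $M=|A_1|+|A_2|$. Summing the changes in $d_t^2$ gives $\sum_td_{t-1}(d_t-d_{t-1})=(d^2-M)/2$. Therefore,
\[
e_{12}=-\frac d2+\frac{M-d^2}{8H}\qquad\text{and}\qquad e_{21}=\frac d2+\frac{M-d^2}{8H}.
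\]
Since $|d|\leq H$, the larger of these is at least $3|d|/8+M/(8H)$. This proves the claim if $|d|=H$ or $M\geq T/(6n)$.

Otherwise, $T$ goods have arrived, and some third agent holds at least $5T/(6n)$ of them. Agent~$1$ envies her by at least $\frac14\cdot\frac{5T}{6n}-\frac34\cdot\frac T{6n}=\frac T{12n}$, which also suffices.
\end{proof}

\subsection{Dependence on the Prediction Error}

\begin{theorem}\label{thm:lower}
Let $W\geq\eta\geq n$. Given the total-value predictions $W_1=\cdots=W_n=W$ with error $\eta$, no online algorithm guarantees envy less than $\gamma=\sqrt{\lfloor\eta\rfloor/n}/192$.
\end{theorem}

\begin{proof}
First present goods on whose values all agents agree, with total value $W-\eta$. If the envy is now at least $\gamma$, stop. Otherwise, $e_{ij}=-e_{ji}>-\gamma$ for all $i$ and $j$. Applying Lemma~\ref{lem:adversary} with $T=\lfloor\eta\rfloor$ raises some $e_{ij}$ by at least $2\gamma$. In both cases, every total lies in $[W-\eta,W]$.
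\end{proof}

A single good of common value $1$ forces envy $1$. Hence, for every fixed $n$, Theorems~\ref{thm:main} and~\ref{thm:lower} show that the optimal worst-case envy is $\Theta(1+\sqrt\eta)$. For $\eta\geq n^3\log n$, the two bounds agree up to a factor of $O(\sqrt{\log n})$ for all $n$.

\subsection{EF\texorpdfstring{$k$}{k} with Less Information}

\begin{proposition}\label{prop:separation}
Let $n\geq3$ and $k\geq1$. No online algorithm guarantees EF$k$ given only that every agent's total value is $1$. Likewise, for every $K\geq1$, no online algorithm guarantees EF$k$ given only $m$ and each agent's $K$th largest value.
\end{proposition}

\begin{proof}
For the first claim, choose $T$ with $\sqrt{T/n}/96>k+1$, and let $s=1/(2T)$. Apply Lemma~\ref{lem:adversary} to agents $1$ and $2$, with all values multiplied by $s/T$. One of them, say $i$, then has envy greater than $ks/T$. Next, apply the lemma to the two agents in $\{1,2,3\}\setminus\{i\}$, with all values multiplied by $s$. Agent $i$'s envy does not change. The goods of the first phase are together worth at most $s$ to any agent, so some agent $i'\neq i$ now has envy greater than $ks$.

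So far, agent $i$ values every good at most $s/T$, and agent $i'$ values every good at most $s$. Both therefore violate EF$k$. All totals are at most $1$, and we present one last good that brings each of them to exactly $1$. One of $i$ and $i'$ does not receive it. She still violates EF$k$, because adding a good to a bundle cannot decrease the value that remains after its $k$ best goods are removed.

For the second claim, choose $T$ with $\sqrt{T/n}/96>K+k$, and let $m=K+T$. Present $K$ goods of common value $1$, apply Lemma~\ref{lem:adversary}, and pad with worthless goods. Every agent's $K$th largest value is $1$, no value exceeds $1$, and the envy exceeds $k$.
\end{proof}

\section{Learning-Augmented Guarantees under Noisy Frequency Predictions}\label{sec:noisy}

We now adopt the relative error model of \citet{NeohTeh2026Frequency}, with an error bound $\varepsilon\in[0,1]$ that is known to the algorithm. The predicted lists $\widehat a_{i1}\geq\cdots\geq\widehat a_{im}$ are \emph{underestimates} if $\widehat a_{ir}\leq a_{ir}\leq(1+\varepsilon)\widehat a_{ir}$ for all $i$ and $r$. They are \emph{overestimates} if the same inequalities hold with $a$ and $\widehat a$ exchanged.

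\begin{theorem}\label{thm:noisy}
Let $n,m\geq2$. Given underestimates or overestimates with error $\varepsilon\in[0,1]$, a deterministic polynomial-time online algorithm guarantees EF$k$, for goods and for chores, with
\[
k=O\left(\min\{n,\log m\}\log n+\sqrt{\varepsilon m\log n/n}\right).
\]
\end{theorem}

\begin{proof}
Dividing overestimates by $1+\varepsilon$ turns them into underestimates, so we consider only the latter. Take $K$ from Lemma~\ref{lem:cap} with $\eta=\varepsilon m$. As in the proof of Theorem~\ref{thm:efk}, we may assume that $m>n$ and $m\geq K$. Let $\tau_i=(1+\varepsilon)\widehat a_{iK}$. Then $\tau_i/2\leq a_{iK}\leq\tau_i$, which is condition~(i) of the lemma.

If $\tau_i=0$, let $W_i=0$. Otherwise, let $W_i=\sum_r\min\{1,\widehat a_{ir}/\widehat a_{iK}\}\leq m$. Comparing the sums term by term gives $W_i/(1+\varepsilon)\leq w_i(G)\leq W_i$. Hence $0\leq W_i-w_i(G)\leq\varepsilon m$, which is condition~(ii).
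\end{proof}

In particular, $k$ remains $O(n\log n)$ as long as $\varepsilon\leq n^3\log n/m$.

\section{Conclusion}

We have shown that the $\sqrt m$ barrier in online envy minimization is caused by uncertainty about the agents' total values. When the totals are known, the envy is bounded by a function of $n$ alone, and in general it grows with the square root of the uncertainty. With frequency predictions, exact EF$k$ is achievable for every number of agents, with $k$ independent of the number of goods.

The main remaining question is the dependence on $n$. Our bounds are $O(n\log n)$ in general and $O(\log^2n)$ when there are polynomially many goods. The factor $n$ enters only through the range of the scores, and we do not know whether a polylogarithmic bound holds for all $m$. It would also be interesting to find the smallest $k$ for which exact EF$k$ is possible with three agents, to remove the assumption in Theorem~\ref{thm:main} that a bound on single values is known, and to treat items that are goods for some agents and chores for others.

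\appendix

\section{Proof of Lemma~\ref{lem:step}}\label{app:step}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Every term of $\Phi$ is at most $e^\ell$. Since $R_j\geq L\mu_j$, the bias terms give $16\ell|b_j|/c\leq2\ell$, that is, $|b_j|\leq c/8$. By \eqref{eq:p}, the numbers $p_j$ sum to $1$ and satisfy $|p_j-1/n|\leq c(\Lambda+1/4)\leq1/(2n)$. Hence $p$ is a probability distribution with
\[
\frac1{2n}\leq p_j\leq\frac3{2n}.
\]
Draw $J$ from $p$, and let $\xi_j=\one[J=j]-p_j$. For $|z|\leq1$, we have $e^z-1-z\leq z^2$, and therefore
\begin{equation}\label{eq:mgf}
\E\,e^{z\xi_j}=e^{-zp_j}\big(1+p_j(e^z-1)\big)\leq e^{p_j(e^z-1-z)}\leq e^{3z^2/(2n)}.
\end{equation}
Below, $u_i$ stands for $u_i(g)$, where $g$ is the arriving good, and primes denote quantities after $g$ has been allocated.

\paragraph{Envy terms.}
Fix $i\neq j$, and write
\begin{gather*}
s=u_i+u_j,\qquad\mu=\mu_i+\mu_j,\qquad\theta=\theta(u_i,u_j),\qquad\theta'=\theta(R_i',R_j'),\\
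\Delta_g=\Delta(u_i,u_j),\qquad\Delta'=\Delta(R_i',R_j'),\qquad Q=\Delta_g+\Delta'-\Delta(R_i,R_j).
\end{gather*}
By \eqref{eq:padding}, we have $s\leq\mu\leq R_i'+R_j'$. Lemma~\ref{lem:identities}(ii) thus gives
\begin{equation}\label{eq:Q}
Q\geq\frac s2(\theta-\theta')^2\geq0.
\end{equation}
By \eqref{eq:p} and \eqref{eq:update}, the five summands of $Z_{ij}$ in \eqref{eq:Z} change, in order, by
\begin{align*}
&u_i\big(c(\sigma_j-\sigma_i)+b_j-b_i\big)+\chi u_i(\xi_j-\xi_i),\\
&-u_i(b_j-b_i)+\chi u_i\xi_i-\chi\xi_j\,u_jR_i'/R_j',\\
&c(u_i-u_j),\\
&(c/4+b_j)(\Delta_g-Q)+\chi\xi_j\,u_j\Delta'/R_j',\\
&(c/16)\Delta_g.
\end{align*}
The terms $u_i(b_j-b_i)$ and $\chi u_i\xi_i$ cancel. We are left with $Z_{ij}'-Z_{ij}=d+\chi h\xi_j$, where
\begin{align*}
d&=-c\big(u_i(\sigma_i-\sigma_j)-(u_i-u_j)\big)+\Big(\frac c4+b_j\Big)(\Delta_g-Q)+\frac c{16}\Delta_g,\\
h&=u_i-u_j\,\frac{R_i'-\Delta'}{R_j'}.
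\end{align*}

We first bound the drift $d$. By Lemma~\ref{lem:scores} and $c/8\leq c/4+b_j\leq3c/8$,
\begin{equation}\label{eq:drift}
d\leq\Big(-\frac12+\frac38+\frac1{16}\Big)c\Delta_g-\frac c8Q\leq-\frac c{16}(\Delta_g+Q).
\end{equation}

We next bound $h$. Applying Lemma~\ref{lem:identities}(i) to $(R_i',R_j')$ and then to $(u_i,u_j)$ gives
\[
h=u_i-u_j(1+2\theta')=\Delta_g+2u_j(\theta-\theta').
\]
The first expression shows that $|h|\leq3\mu$. If $s>0$, the second expression and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:variance}
h^2\leq\Big(\Delta_g+\frac s2(\theta-\theta')^2\Big)\Big(\Delta_g+\frac{8u_j^2}s\Big)\leq9\mu(\Delta_g+Q),
\end{equation}
where we used \eqref{eq:Q} and the bounds $\Delta_g\leq s\leq\mu$ and $u_j^2/s\leq\mu$. If $s=0$, then $h=0$, so the final bound holds as well.

Let $\lambda=\lambda_{ij}=cn/(256\mu)$. Then $|\lambda h|\leq3cn/256\leq1$, so \eqref{eq:mgf}, \eqref{eq:drift}, and \eqref{eq:variance} yield
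\[
\ln\E\,e^{\lambda(Z_{ij}'-Z_{ij})}\leq\lambda d+\frac{3\lambda^2h^2}{2n}
\leq\lambda c\,(\Delta_g+Q)\Big(-\frac1{16}+\frac{27}{512}\Big)\leq0.
\]

\paragraph{Bias terms.}
The exponent of a bias term of agent $j$ changes by
\[
\pm z\xi_j-\ell L\mu_j\Big(\frac1{R_j'}-\frac1{R_j}\Big),\qquad\text{where }z=\frac{16\ell}c\cdot\frac{u_j}{R_j'}.
\]
By \eqref{eq:padding}, $u_j/R_j'\leq1/L\leq1$. Hence $z\leq16\ell/(cL)=cn/64\leq1$ and $R_j\leq2R_j'$. It follows that
\[
\frac{3z^2}{2n}=\frac38\,\ell L\,\frac{u_j^2}{R_j'^2}
\leq\frac34\,\ell L\mu_j\,\frac{u_j}{R_jR_j'}
=\frac34\,\ell L\mu_j\Big(\frac1{R_j'}-\frac1{R_j}\Big).
\]
By \eqref{eq:mgf}, the term does not increase in expectation.

\paragraph{Counting terms.}
The counting terms of a pair $(i,j)$ change only if $g$ is flagged for agent $i$. In that case, they are multiplied in expectation by $(1+p_j)e^{-3/(2n)}$ and $(1-p_j/2)e^{1/(4n)}$, respectively. Both factors are at most $1$, since $1/(2n)\leq p_j\leq3/(2n)$.
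\end{proof}

\section{Running Time}\label{app:time}

By the computations in Appendix~\ref{app:step}, each term of $\Phi$ depends on the recipient $J$ only through whether $J=j$, for a single agent $j$. All $n$ candidates can therefore be compared using $O(n^2)$ arithmetic operations and exponentials per good.

For rational inputs, every quantity other than the exponentials is rational. The biases are updated by affine maps whose coefficients have polynomial bit length, so their own bit length remains polynomial.

The exponentials need not be evaluated exactly. For the $t$th good, it suffices to choose a recipient whose potential is within $1/t^2$ of the minimum. We then have $\Phi\leq3n^2+n+2\leq4n^2$ at all times, and this is the only property of the choice that Proposition~\ref{prop:guarantee} uses. No term of $\Phi$ grows by more than a constant factor in one step, so this precision can be reached in polynomial time.

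\end{document}
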